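\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dimp}{\dim_{\mathrm{par}}}

\begin{document}

\title[The singular set in the parabolic obstacle problem]{A short proof of the dimension bound for the singular set in the parabolic obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the singular set in the parabolic obstacle problem with a positive Lipschitz right-hand side has parabolic Hausdorff dimension at most $n-1$. This theorem is due to Mart\'inez and Ros-Oton, and to Figalli, Ros-Oton and Serra for a constant right-hand side. Our proof needs no frequency function, no second blow-up and no iteration. Its main step is to test the equation against an explicit superposition of heat kernels. For a right-hand side in $C^{0,\alpha}$ the same argument gives the bound $n-\alpha$.
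\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $f$ be a positive function on $\Omega$. This paper is about bounded distributional solutions of the parabolic obstacle problem
\begin{equation}\label{eq:problem}
\left\{
\begin{alignedat}{2}
\partial_t u-\Delta u&=-f(x)\,\chi_{\{u>0\}}&\quad&\text{in }\Omega\times(-T,T),\\
u\ge0,\quad \partial_t u&\ge0&&\text{in }\Omega\times(-T,T),\\
\partial_t u&>0&&\text{in }\{u>0\}.
\end{alignedat}
\right.
\end{equation}
The case $f\equiv1$ describes melting ice: $\partial_t u$ is the temperature in the one-phase Stefan problem, and the ice occupies the contact set $\{u=0\}$. A variable $f$ appears in optimal stopping, where $u$ is the excess of the value function over an obstacle $\varphi$, and $f=-\Delta\varphi$.

Caffarelli \cite{Caf77} proved that the free boundary in the Stefan problem is regular away from a set $\Sigma$ of singular points. By results of Blanchet \cite{Bla06} and of Lindgren and Monneau \cite{LM15}, each time slice of $\Sigma$ lies locally in a $C^1$ hypersurface. The sharp bound in space-time is due to Figalli, Ros-Oton and Serra \cite{FRS24}: when $f\equiv1$, the parabolic Hausdorff dimension of $\Sigma$ is at most $n-1$. Colombo \cite{Col25} later refined their description of $\Sigma$, and Mart\'inez and Ros-Oton \cite{MR26} extended the dimension bound to every positive Lipschitz $f$.

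The proofs in \cite{FRS24,MR26} rest on a truncated frequency function and on a second blow-up, which leads to the parabolic thin obstacle problem. For Lipschitz $f$, the frequency is at first known to be almost monotone only for truncation parameters below $9/4$. In \cite{MR26} this range is enlarged step by step, with a blow-up argument and the frequency gap of \cite{Col25} at each step.

The purpose of this paper is to replace that analysis by a direct linear estimate.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be open, let $\alpha\in(0,1]$, and let $f\in C^{0,\alpha}_{\mathrm{loc}}(\Omega)$ be positive. Let $u\in L^\infty(\Omega\times(-T,T))$ solve \eqref{eq:problem}, and let $\Sigma$ be its singular set. Then
\[
\dimp(\Sigma)\le n-\alpha .
\]
In particular, $\dimp(\Sigma)\le n-1$ if $f$ is Lipschitz.
\end{theorem}

The case $\alpha=1$ contains \cite[Theorem 1.1]{MR26}. We are not aware of an earlier statement for $\alpha<1$, and we do not claim that the bound is sharp in that range. The only tools from PDE in the proof are interior regularity and the maximum principle for the heat equation.

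\subsection{The singular set}

We use the same definition as \cite{FRS24,MR26}. A free boundary point $z_0=(x_0,t_0)$ is \emph{singular} if $r^{-2}u(x_0+rx,t_0+r^2t)$ converges locally uniformly, as $r\downarrow0$, to a polynomial $p_{z_0}(x)=\frac12x\cdot Ax$ with $A\ge0$ and $\operatorname{tr}A=f(x_0)$. Equivalently,
\begin{equation}\label{eq:expansion}
u(x_0+x,t_0+t)=p_{z_0}(x)+o(|x|^2+|t|).
\end{equation}
We never need the remainder to be uniform in $z_0$. The singular set is the union of the strata
\[
\Sigma_m:=\big\{z_0\in\Sigma:\ \dim\{p_{z_0}=0\}=m\big\},\qquad m=0,\dots,n-1 .
\]

\subsection{Ideas of the proof}

Suppose that $(0,0)\in\Sigma_{n-1}$, with blow-up $p=\frac12f(0)x_n^2$. Up to an error coming from the oscillation of $f$, the function $w=u-p$ satisfies
\[
(\partial_t-\Delta)w=f(0)\chi_{\{u=0\}}\ge0,\qquad w\ge0\ \text{ on }\{x_n=0\},\qquad w=o(|x|^2+|t|).
\]
We compute the Gaussian average of $w$ over $\{x_n=0\}$ at time $-\tau$ by Duhamel's formula. We subtract its Taylor polynomial of degree one in $\tau$, which vanishes, and integrate against $\tau^{-1-\lambda/2}$. When $2<\lambda<3$, the average and the source end up on the same side of the resulting identity with the same sign. For $\lambda<2+\alpha$ the errors are finite, so both terms are bounded. This gives
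\begin{equation}\label{eq:intro-key}
\big|\{u=0\}\cap D_r\big|+\frac1r\int_{D_r\cap\{x_n=0\}}u\le Cr^{n+\lambda},
\end{equation}
where $D_r=B_{2r}\times(-2r^2,-r^2)$. In the lower strata we only use \eqref{eq:intro-key} with $\lambda=2$, which is trivial.

Next, take two singular points at distance at most $r$ in space and $h$ in time, and consider $W=u(x,t)-u(x,t-h)$. An explicit barrier shows that the mean of $W$ at scale $r$ is at least $chr^\beta$, for any $\beta\in(1,2)$. One integration by parts, with \eqref{eq:intro-key} applied at both points, bounds the same mean by $Cr^\lambda$. Hence $h\le Cr^{\lambda-\beta}$, and the theorem follows by counting cylinders.

Several of these ideas have earlier sources. The sign behind \eqref{eq:intro-key} was discovered by Franceschini and Savin \cite{FS24}, who used it to exclude homogeneous solutions of the thin obstacle problem of degree in $(2,3)$. Colombo \cite[Section 3]{Col25} gave the parabolic version, with a test function whose profile depends only on $x_n$. Our test function is a truncation of his, written through the heat kernel. What we add is that the truncation keeps the sign and is mild enough to be paired with $u-p$ itself, so that no homogeneous limit has to be produced.

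Pairings of the remainder with test functions of integer homogeneity appear in \cite[Lemmas 4.14 and 5.3]{FRS20}. The scheme of bounding $\partial_tu$ from below in a cone, separating singular points in time and then covering comes from \cite{FRS20,FRS24}. For monotone elliptic families, Kim \cite{Kim26} also separates two singular parameters by means of an integral estimate and the sign of the difference of the two solutions.

The papers \cite{FRS24,MR26} contain further results, such as pointwise expansions in $\Sigma_{n-1}$ and better bounds for the lower strata. Theorem \ref{thm:main} does not require them, and we do not reprove them.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notation and proves an elementary trace inequality. The test function is constructed in Section \ref{sec:test} and used in Section \ref{sec:top} to prove \eqref{eq:intro-key}. Section \ref{sec:main} contains the barrier, the separation in time and the proof of Theorem \ref{thm:main}.

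\section{Notation and Preliminary Results}\label{sec:prelim}

\subsection{Notation and definitions}

From now on $u$, $f$ and $\alpha$ are as in Theorem \ref{thm:main}. The theorem is local, so we may assume that $f$ is bounded and $\alpha$-H\"older on all of $\Omega$. We write $x=(x',x_n)$, $t_-=\max\{-t,0\}$ and $\bH=\Delta-\partial_t$, and we fix
\[
\theta:=\frac1{6n}.
\]

\subsection*{Cylinders and dimension}
For $z_0=(x_0,t_0)$ we set
\[
D_r(z_0):=B_{2r}(x_0)\times(t_0-2r^2,\,t_0-r^2).
\]
Whenever we state an estimate for $u$ on a set, it is understood that the closure of that set lies in $\Omega\times(-T,T)$. If $\Pi\subset\R^n$ is an affine hyperplane and $D\subset\R^{n+1}$, then $\int_{D\cap\Pi}$ is the integral over $D\cap(\Pi\times\R)$ with respect to $d\mathcal H^{n-1}dt$. We denote by $\dimp$ the Hausdorff dimension for the distance $|x_1-x_0|+|t_1-t_0|^{1/2}$.

\subsection*{Heat kernels}
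For $y\in\R$ and $s>0$ let
\[
\Gamma(y,s):=\frac{e^{-y^2/(4s)}}{\sqrt{4\pi s}},\qquad G(x',s):=\prod_{i=1}^{n-1}\Gamma(x_i,s),
\]
and let $\Gamma(y,s):=0$ for $s\le0$. When $n=1$, the space $\R^{n-1}$ is a point of unit mass and $G\equiv1$. Given functions $v(x,t)$ and $K(y,s)$, we put
\[
\langle v,K\rangle_s:=\int_{\R^n}v(x,-s)\,K(x_n,s)\,G(x',s)\,dx .
\]

\subsection{Preliminary results}

Since $\bH u$ is bounded, the interior $L^q$ estimates for the heat equation (see \cite[Chapter VII]{Lie96}) give $\partial_tu,D^2u\in L^q_{\mathrm{loc}}$ for all $q<\infty$. Consequently $u$ and $\nabla u$ are continuous. Because $f$ is independent of $t$, the function $\partial_tu$ is caloric, and hence smooth, in the open set $\{u>0\}$.

The next lemma controls a nonnegative, almost supercaloric function by its later values on a hyperplane.

\begin{lemma}\label{lem:trace}
Let $D=B_r\times(-2r^2,-r^2)$ and let $\Pi\subset\R^n$ be a hyperplane through the origin. Let $W\ge0$ be continuous, with $\partial_tW,D^2W\in L^2$, in a neighborhood of $\overline D$. Then
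\[
\int_{B_{\theta r}}W(x,-2r^2)\,dx\le C\left(\frac1r\int_{D\cap\Pi}W+\int_D(\bH W)_+\right),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
After scaling and rotating, $r=1$ and $\Pi=\{x_n=0\}$. For $-2\le t\le-1$ let
\[
\phi:=(d_+)^2,\qquad d:=-1-t-|x|^2-2n|x_n| .
\]
Then $0\le\phi\le1$, and $\phi$ vanishes for $|x|\ge1$ and for $t=-1$. Also $\phi(\cdot,-2)\ge\frac14$ in $B_\theta$. On each side of $\Pi$ the function $\phi$ is $C^{1,1}$, and where $d>0$ it satisfies
\[
(\partial_t+\Delta)\phi=2|\nabla d|^2-2(2n+1)d\ge8n^2-2(2n+1)\ge0 .
\]
Across $\Pi$, the derivative $\partial_n\phi$ jumps by $-8nd_+\ge-8n$. Integrating by parts on both sides of $\Pi$, we find
\[
\int_{B_1}(W\phi)(x,-2)\,dx=\int_D\phi\,\bH W-\int_{D\setminus\Pi}W(\partial_t+\Delta)\phi+8n\int_{D\cap\Pi}d_+W .
\]
The right-hand side is at most $\int_D(\bH W)_++8n\int_{D\cap\Pi}W$.
\end{proof}

\section{The test function}\label{sec:test}

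Fix $a\in(1,\frac32)$. For $y\in\R$ and $s,\tau,\eps>0$ define
\begin{align*}
R_\tau(y,s)&:=\Gamma(y,s)-\tau\,\partial_s\Gamma(y,s)-\Gamma(y,s-\tau),\\
\Phi_\eps(y,s)&:=\int_\eps^\infty R_\tau(y,s)\,\frac{d\tau}{\tau^{1+a}} .
\end{align*}
We shall compare $\Phi_\eps$ with the weight
\[
\omega_\eps(s):=s^{-3/2}\max\{s,\eps\}^{1-a}.
\]
Observe that $\omega_\eps(s)\le4\,\omega_\eps(2s)$, and that $\omega_\eps(s)$ increases to $s^{-a-1/2}$ as $\eps\downarrow0$.

\begin{lemma}\label{lem:kernel}
There are constants $c_0,C_0>0$, depending only on $a$, such that for all $y\in\R$ and $s,\eps>0$,
\begin{gather}
|\Phi_\eps(y,s)|\le\int_\eps^\infty|R_\tau(y,s)|\,\frac{d\tau}{\tau^{1+a}}\le C_0\,\omega_\eps(s)\,e^{-y^2/(8s)},\label{eq:upper}\\
\Phi_\eps(y,s)\ge\omega_\eps(s)\Big(c_0-C_0\frac{|y|}{\sqrt s}\Big).\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
We have $R_\tau(y,s)=s^{-1/2}R_{\tau/s}(y/\sqrt s,1)$ and $\omega_\eps(s)=s^{-a-1/2}\omega_{\eps/s}(1)$. It is therefore enough to treat $s=1$.

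\smallskip\noindent\textbullet\ \textit{Step 1: the upper bound.}
Using Taylor's formula for $\tau\le\frac12$, and estimating the three terms of $R_\tau$ separately for $\tau>\frac12$, we get
\begin{equation}\label{eq:majorant}
|R_\tau(y,1)|\le C\,b(\tau)\,e^{-y^2/8},\qquad
b(\tau):=\begin{cases}\tau^2(1-\tau)^{-1/2}&\text{if }\tau<1,\\ \tau&\text{if }\tau\ge1.\end{cases}
\end{equation}
Since $1<a<2$, we have $\int_\eps^\infty b(\tau)\tau^{-1-a}d\tau\le C\max\{1,\eps\}^{1-a}$. This proves \eqref{eq:upper}.

\smallskip\noindent\textbullet\ \textit{Step 2: the sign at $y=0$.}
The function
\[
k(\tau):=\sqrt{4\pi}\,R_\tau(0,1)=1+\frac\tau2-\frac{\chi_{\{\tau<1\}}}{\sqrt{1-\tau}}
\]
is negative on $(0,1)$ and positive on $(1,\infty)$. A primitive of $k(\tau)\tau^{-5/2}$ is
\[
\frac23\,\tau^{-3/2}\Big((1+2\tau)\sqrt{(1-\tau)_+}-1-\frac32\tau\Big).
\]
It is continuous and tends to $0$ both as $\tau\downarrow0$ and as $\tau\to\infty$, so $\int_0^\infty k(\tau)\tau^{-5/2}d\tau=0$. Hence, for every $\eps\le1$,
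\begin{equation}\label{eq:sign}
\sqrt{4\pi}\,\Phi_\eps(0,1)\ge\int_0^\infty k(\tau)\,\frac{d\tau}{\tau^{1+a}}
=\int_0^\infty k(\tau)\big(\tau^{\frac32-a}-1\big)\frac{d\tau}{\tau^{5/2}}>0 .
\end{equation}
The last integrand is positive because $a<\frac32$.

\smallskip\noindent\textbullet\ \textit{Step 3: the lower bound.}
We claim that there are $c_0,\delta>0$ such that
\begin{equation}\label{eq:near0}
\Phi_\eps(y,1)\ge c_0\,\omega_\eps(1)\qquad\text{for all }|y|\le\delta\text{ and }\eps>0 .
\end{equation}
For $\eps\le1$ this follows from \eqref{eq:sign}, because
\[
|\Phi_\eps(y,1)-\Phi_\eps(0,1)|\le\int_0^\infty|R_\tau(y,1)-R_\tau(0,1)|\,\frac{d\tau}{\tau^{1+a}},
\]
and the right-hand side tends to $0$ as $y\to0$, by \eqref{eq:majorant} and dominated convergence. For $\tau\ge1$ and $|y|\le1$ we have
\[
R_\tau(y,1)=\Gamma(y,1)\Big(1+\frac{2-y^2}4\,\tau\Big)\ge c\,\tau,
\]
which gives \eqref{eq:near0} for $\eps\ge1$.

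After enlarging $C_0$, inequality \eqref{eq:lower} follows from \eqref{eq:near0} when $|y|\le\delta$, and from \eqref{eq:upper} when $|y|>\delta$.
\end{proof}

\section{The contact set in the top stratum}\label{sec:top}

We now prove the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $z_0=(x_0,t_0)\in\Sigma_{n-1}$, let $\Pi=x_0+\{p_{z_0}=0\}$, and let $\lambda\in(2,2+\alpha)$. Then there exists $N$ such that
\begin{equation}\label{eq:key}
\big|\{u=0\}\cap D_r(z_0)\big|+\frac1r\int_{D_r(z_0)\cap\Pi}u\le Nr^{n+\lambda}\qquad\text{for all }0<r\le\frac1N .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $z_0=(0,0)$ and $p:=p_{z_0}=\frac12f(0)x_n^2$. Set $a:=\lambda/2$, so that $1<a<1+\frac\alpha2\le\frac32$.

\smallskip\noindent\textbullet\ \textit{Step 1: localization.}
Let $\kappa>0$ be a small constant, to be fixed in Step 3 in terms of $n$ and $a$ only. By \eqref{eq:expansion}, if $\varrho>0$ is small enough, the sets
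\[
E_s:=\{x\in B_\varrho:\ u(x,-s)=0\},\qquad 0<s\le2\varrho^2,
\]
satisfy
\begin{equation}\label{eq:flat}
|x_n|\le\kappa\big(|x'|+\sqrt s\big)\qquad\text{for all }x\in E_s .
\end{equation}
They increase with $s$, since $\partial_tu\ge0$.

Take $\zeta\in C_c^\infty(\Omega\times(-T,T))$ with $\zeta\ge0$ and $\zeta\equiv1$ on $B_\varrho\times[-\varrho^2,0]$. Let $w:=\zeta(u-p)$, extended by zero. Where $\zeta\equiv1$ we have
\[
(\partial_t-\Delta)w=f(0)\chi_{\{u=0\}}+(f(0)-f)\chi_{\{u>0\}},
\]
and elsewhere $(\partial_t-\Delta)w$ is bounded. Thus, for $t<0$,
\begin{equation}\label{eq:F}
F:=(\partial_t-\Delta)w=f(0)\chi_E+g,\qquad |g(x,t)|\le C\big(|x|+|t|^{1/2}\big)^\alpha,
\end{equation}
where $E:=\{u=0\}\cap(B_\varrho\times(-\varrho^2,0))$ and $g$ has bounded support.

The two quantities to be estimated are
\[
U(s):=\int_{\R^{n-1}}w(x',0,-s)\,G(x',s)\,dx',\qquad M(s):=\int_{E_s}G(x',s)\,dx .
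\]
Both are nonnegative, because $w=\zeta u$ on $\{x_n=0\}$. Moreover $M\le2\varrho$.

\smallskip\noindent\textbullet\ \textit{Step 2: testing the equation.}
If $K$ solves $\partial_sK=\partial_{yy}K$, then $K(x_n,s)G(x',s)$ solves the heat equation in $(x,s)$, and so $\frac d{ds}\langle w,K\rangle_s=-\langle F,K\rangle_s$. Let $0<\eta<\tau$, and recall that $w$ has compact support. Taking $K=\Gamma-\tau\partial_s\Gamma$ and integrating over $s>\eta$, we get
\[
\langle w,\Gamma\rangle_\eta-\tau\langle w,\partial_s\Gamma\rangle_\eta=\int_\eta^\infty\langle F,\Gamma-\tau\partial_s\Gamma\rangle_s\,ds .
\]
Taking $K(y,s)=\Gamma(y,s-\tau)$ and integrating over $s>\tau$, we get
\[
U(\tau)=\int_\tau^\infty\langle F,\Gamma(\cdot,\cdot-\tau)\rangle_s\,ds=\int_\eta^\infty\langle F,\Gamma(\cdot,\cdot-\tau)\rangle_s\,ds .
\]
Subtracting the two identities gives
\begin{equation}\label{eq:duhamel}
U(\tau)+\int_\eta^\infty\langle F,R_\tau\rangle_s\,ds=\langle w,\Gamma\rangle_\eta-\tau\langle w,\partial_s\Gamma\rangle_\eta .
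\end{equation}

By \eqref{eq:expansion} and the boundedness of $w$, the functions $\eta^{-1}w(\sqrt\eta\,x,-\eta)$ are bounded by $C(1+|x|^2)$ and tend to $0$ pointwise as $\eta\downarrow0$. By scaling and dominated convergence,
\[
\langle w,\Gamma\rangle_\eta\to0\qquad\text{and}\qquad\langle w,\partial_s\Gamma\rangle_\eta\to0 .
\]
Now fix $\eps>0$, let $\eta<\min\{\eps,\varrho^2\}$, and integrate \eqref{eq:duhamel} against $\tau^{-1-a}$ over $\tau>\eps$. Fubini's theorem applies by \eqref{eq:upper}, and $\tau^{-a}$ is integrable at infinity. We obtain
\begin{equation}\label{eq:identity}
\int_\eps^\infty U(\tau)\,\frac{d\tau}{\tau^{1+a}}+\int_\eta^\infty\langle F,\Phi_\eps\rangle_s\,ds\longrightarrow0\qquad\text{as }\eta\downarrow0 .
\end{equation}

\smallskip\noindent\textbullet\ \textit{Step 3: the sign of the source term.}
Let $s<\varrho^2$. We combine \eqref{eq:flat}, the inclusion $E_s\subset E_{2s}$, and the bound $(1+|x'|/\sqrt s)\,G(x',s)\le C_nG(x',2s)$ to get
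\[
\int_{E_s}\frac{|x_n|}{\sqrt s}\,G(x',s)\,dx\le C_n\kappa\,M(2s).
\]
Therefore \eqref{eq:lower} and $\omega_\eps(s)\le4\omega_\eps(2s)$ give
\[
\langle\chi_E,\Phi_\eps\rangle_s\ge c_0\,\omega_\eps(s)M(s)-4C_0C_n\kappa\,\omega_\eps(2s)M(2s).
\]
We fix $\kappa:=c_0/(4C_0C_n)$. Integrating in $s$ and changing variables in the last term,
\begin{equation}\label{eq:coercive}
\begin{aligned}
\int_\eta^\infty\langle\chi_E,\Phi_\eps\rangle_s\,ds
&\ge c_0\int_\eta^{\varrho^2}\omega_\eps M\,ds-\frac{c_0}2\int_{2\eta}^{2\varrho^2}\omega_\eps M\,ds\\
&\ge\frac{c_0}2\int_\eta^{\varrho^2}\omega_\eps M\,ds-C .
\end{aligned}
\end{equation}
Here and below, $C$ is independent of $\eps$ and $\eta$.

\smallskip\noindent\textbullet\ \textit{Step 4: conclusion.}
By \eqref{eq:upper} and \eqref{eq:F},
\[
|\langle g,\Phi_\eps\rangle_s|\le Cs^{-a-\frac12}\int_{\R^n}\big(|x|+\sqrt s\big)^\alpha e^{-x_n^2/(8s)}G(x',s)\,dx\le Cs^{\frac\alpha2-a}.
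\]
The left-hand side vanishes for large $s$, and $\frac\alpha2-a>-1$. Hence $\int_0^\infty|\langle g,\Phi_\eps\rangle_s|\,ds\le C$. We insert this bound and \eqref{eq:coercive} into \eqref{eq:identity}, and let first $\eta\downarrow0$ and then $\eps\downarrow0$. By monotone convergence,
\[
\int_0^{\varrho^2}\big(U(s)+\sqrt s\,M(s)\big)\frac{ds}{s^{1+a}}<\infty .
\]
Finally, let $2r<\varrho$ and keep only the range $r^2<s<2r^2$ in this integral. In that range, $G(x',s)\ge cr^{1-n}$ for $|x'|\le2r$. Since $2a=\lambda$, we arrive at
\[
r^{-n-1-\lambda}\left(\int_{D_r(z_0)\cap\Pi}u+r\,\big|\{u=0\}\cap D_r(z_0)\big|\right)\le C,
\]
which is \eqref{eq:key}.
\end{proof}

\begin{remark}\label{rem:trivial}
With $\lambda=2$, estimate \eqref{eq:key} holds for some $N$ at every $z_0\in\Sigma$, and for any hyperplane $\Pi$ through $x_0$. Indeed, $|D_r(z_0)|=Cr^{n+2}$, and \eqref{eq:expansion} gives $u\le Cr^2$ in $D_r(z_0)$ for small $r$.
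\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We begin with a lower bound for the growth of $u$ in time, valid in every stratum.

\begin{lemma}\label{lem:barrier}
Let $z_0=(x_0,t_0)\in\Sigma$ and $\beta\in(1,2)$. Then there exists $N$ such that
\begin{equation}\label{eq:growth}
\int_{B_{\theta r}(x_1)}\big(u(x,t_0+h-2r^2)-u(x,t_0-2r^2)\big)\,dx\ge\frac1N\,h\,r^{n+\beta}
\end{equation}
whenever $0<r\le1/N$, $|x_1-x_0|\le r$ and $0\le h\le1/N$.
\end{lemma}

\begin{proof}
We may assume that $z_0=(0,0)$. Since $p_{z_0}\not\equiv0$, after a rotation we have $p_{z_0}\ge c\,x_n^2$ with $c>0$. For $\delta>0$ define
\[
\psi:=|x_n|^\beta-\delta\rho^\beta,\qquad\rho:=\big(|x|^2+t_-\big)^{1/2}.
\]
We choose $\delta=\delta(n,\beta)$ so small that two properties hold. First, in $\{\psi>0\}$, where $0<|x_n|\le\rho$, we have
\[
\bH\psi\ge\beta(\beta-1)|x_n|^{\beta-2}-(2n+1)\,\delta\rho^{\beta-2}\ge0 .
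\]
(Note that $\psi$ is locally Lipschitz in $t$ there.) Second, with $c_n>0$ a dimensional constant,
\begin{equation}\label{eq:meanpsi}
\int_{B_{\theta r}(x_1)}\psi(x,t)\,dx\ge c_n\,r^{n+\beta}\qquad\text{whenever }|x_1|\le r\text{ and }t\ge-2r^2 .
\end{equation}
This is possible because $\rho^2\le6r^2$ on that ball, while $|x_n|\ge\theta r/2$ on a fixed fraction of it.

On $\{\psi\ge0\}$ we have $p_{z_0}\ge c\,\delta^{2/\beta}\rho^2$. Let $Q:=B_\varrho\times(-\varrho^2,\varrho^2)$. If $\varrho$ is small enough, then
\[
u>0\qquad\text{on }\overline Q\cap\{\psi\ge0\}\cap\{\rho>0\}.
\]
For $t\le0$ this follows from \eqref{eq:expansion}. For $t>0$ it follows from $u(x,t)\ge u(x,0)$, since $\psi$ and $\rho$ do not depend on $t$ there.

In particular, $\partial_tu$ is caloric in $Q\cap\{\psi>0\}$. It is also continuous and positive on the compact set where $\{\psi\ge0\}$ meets the parabolic boundary of $Q$. Hence $\partial_tu\ge c'\psi$ on that set, for some $c'>0$. As $\partial_tu\ge0$, the maximum principle gives $\partial_tu\ge c'\psi$ in $Q\cap\{\psi>0\}$, and therefore almost everywhere in $Q$. For $N$ large, \eqref{eq:growth} follows by integrating this inequality over $B_{\theta r}(x_1)\times(-2r^2,h-2r^2)$ and using \eqref{eq:meanpsi}.
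\end{proof}

Combining the estimates at two singular points, we can bound their distance in time.

\begin{lemma}\label{lem:separation}
Let $\lambda\ge2$ and $\beta\in(1,2)$. Assume that $z_0=(x_0,t_0)$ and $z_1=(x_1,t_1)$ both satisfy \eqref{eq:key} and \eqref{eq:growth} with the same constant $N$, and with hyperplanes $\Pi_0\ni x_0$ and $\Pi_1\ni x_1$. If $0<r\le1/N$, $|x_1-x_0|\le r$ and $|t_1-t_0|\le1/N$, then
\[
|t_1-t_0|\le CN^2r^{\lambda-\beta},
\]
where $C$ depends only on $n$ and $\|f\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $h:=t_1-t_0\ge0$. The function $W(x,t):=u(x,t)-u(x,t-h)$ satisfies
\[
0\le W\le u,\qquad \bH W(x,t)\le f(x)\,\chi_{\{u=0\}}(x,t-h).
\]
The cylinder $B_r(x_1)\times(t_1-2r^2,t_1-r^2)$ is contained in $D_r(z_1)$, and its translate by $-h$ in time is contained in $D_r(z_0)$. We apply \eqref{eq:growth} at $z_0$, then Lemma \ref{lem:trace} centered at $z_1$, and then \eqref{eq:key} at both points:
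\begin{align*}
\frac1N\,h\,r^{n+\beta}&\le\int_{B_{\theta r}(x_1)}W(x,t_1-2r^2)\,dx\\
&\le C\left(\frac1r\int_{D_r(z_1)\cap\Pi_1}u+\big|\{u=0\}\cap D_r(z_0)\big|\right)\le CNr^{n+\lambda}.\qedhere
\end{align*}
\end{proof}

It remains to count cylinders.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m\in\{0,\dots,n-1\}$ and $\beta\in(1,2)$. If $m=n-1$, fix any $\lambda\in(2,2+\alpha)$. If $m\le n-2$, set $\lambda=2$. We will show that
\begin{equation}\label{eq:dim}
\dimp(\Sigma_m)\le m+2+\beta-\lambda .
\end{equation}

Let $z_0=(x_0,t_0)\in\Sigma_m$. The subspace $\{p_{z_0}=0\}$ has dimension $m$, so one of the finitely many coordinate projections $P:\R^n\to\R^m$ is injective on it. The quadratic form $p_{z_0}(\xi)+|P\xi|^2$ is then positive definite. By \eqref{eq:expansion}, if $u(x,t_0)=0$ then $p_{z_0}(x-x_0)=o(|x-x_0|^2)$ as $x\to x_0$. Hence, for some $N$,
\begin{equation}\label{eq:cone}
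|x-x_0|\le N|P(x-x_0)|\qquad\text{whenever }|x-x_0|\le\frac1N\text{ and }u(x,t_0)=0 .
\end{equation}
By Proposition \ref{prop:key} or Remark \ref{rem:trivial}, and by Lemma \ref{lem:barrier}, the point $z_0$ also satisfies \eqref{eq:key} and \eqref{eq:growth} for some $N$. All three properties persist when $N$ increases.

It follows that $\Sigma_m$ is a countable union of sets $S$ of the following kind. All points of $S$ satisfy \eqref{eq:key}, \eqref{eq:growth} and \eqref{eq:cone} with the same $P$ and the same integer $N$, and $S$ has Euclidean diameter at most $1/N$. It suffices to bound the dimension of one such $S$.

If $(x_0,t_0),(x_1,t_1)\in S$ and $t_0\le t_1$, then $0\le u(x_1,t_0)\le u(x_1,t_1)=0$. So \eqref{eq:cone} gives
\[
|x_1-x_0|\le N|Px_1-Px_0| .
\]
Given $0<r\le1/N$, cover the bounded set $\{Px:(x,t)\in S\}\subset\R^m$ by $Cr^{-m}$ sets of diameter at most $r/N$. Two points of $S$ that project into the same set are at distance at most $r$ in space. By Lemma \ref{lem:separation}, they are at distance at most $Cr^{\lambda-\beta}$ in time. Since $\lambda-\beta<2$, a time interval of this length is covered by $Cr^{\lambda-\beta-2}$ intervals of length $r^2$. Thus $S$ is covered by $Cr^{-(m+2+\beta-\lambda)}$ sets of parabolic diameter at most $2r$, with $C$ independent of $r$. This proves \eqref{eq:dim}.

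For $m\le n-2$, letting $\beta\downarrow1$ in \eqref{eq:dim} gives $\dimp(\Sigma_m)\le m+1\le n-1$. For $m=n-1$, letting $\beta\downarrow1$ and $\lambda\uparrow2+\alpha$ gives $\dimp(\Sigma_{n-1})\le n-\alpha$. Since $\alpha\le1$, we conclude that $\dimp(\Sigma)\le n-\alpha$.
\end{proof}

\end{document}
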